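\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\def\Re{\mathop{\rm Re}\nolimits}
\def\set#1{\langle #1 \rangle}

\begin{document}

\title{An unstable GKK $\tau$-matrix of order five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider three conditions on a square matrix:
\begin{description}
\item{(A)} its principal minors are positive,
\item{(B)} it is weakly sign-symmetric,
\item{(C)} the least real eigenvalue of a principal submatrix exists and does not increase when the submatrix is enlarged.
\end{description}
Holtz refuted conjectures of Carlson, of Engel and Schneider, of Varga, and of Hershkowitz by showing that a matrix can satisfy all three and still have an eigenvalue with negative real part. Her proof gives examples of order $44$ and higher.

\medskip\noindent We give a short elementary proof that works in every order $n\geq 5$, the best possible range. One of the examples is a $5\times 5$ integer matrix with eigenvalues $-7\pm 24i$.
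\end{abstract}

\section{Definitions and notation}

Let $A$ be a matrix of order $n$ and $\set{n}:=\{1,\ldots,n\}$. For $\alpha,\beta\subseteq\set{n}$ of equal size, $A[\alpha,\beta]$ is the minor with rows $\alpha$ and columns $\beta$. We write $A(\alpha)$ for the principal submatrix on $\alpha$ and $A[\alpha]$ for its determinant, with $A[\emptyset]:=1$. The least real eigenvalue of $A$ is denoted by $l(A)$; if there is none, $l(A):=\infty$.

One calls $A$ a {\em $P$-matrix\/} if every $A[\alpha]$ is positive. A $P$-matrix is {\em GKK\/} if it is also {\em weakly sign-symmetric}, that is, $A[\alpha,\beta]A[\beta,\alpha]\geq 0$ whenever $\alpha=\gamma\cup\{i\}$ and $\beta=\gamma\cup\{j\}$ with distinct $i,j\notin\gamma$. A {\em $\tau$-matrix\/} is a matrix such that
$$ 0\leq l(A(\alpha))\leq l(A(\beta))<\infty \qquad \mbox{for all}\quad \emptyset\neq\beta\subseteq\alpha\subseteq\set{n}. $$
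A matrix is {\em stable\/} if all its eigenvalues have positive real part.

We need two standard observations. The first comes from Sylvester's determinant identity, which for $\alpha$, $\beta$, $\gamma$ as above reads
$$ A[\alpha,\beta]\,A[\beta,\alpha]=A[\gamma\cup\{i\}]\,A[\gamma\cup\{j\}]-A[\gamma]\,A[\gamma\cup\{i,j\}]. $$
It shows that a $P$-matrix is GKK provided that, for each $j$,
\begin{equation}
\frac{A[\gamma\cup\{j\}]}{A[\gamma]}\quad\mbox{does not increase when $\gamma\subseteq\set{n}\setminus\{j\}$ is enlarged.} \label{ratio}
\end{equation}
This is the easy half of a theorem of Gantmacher and Krein~\cite{GK} and Carlson~\cite{C1}. The second comes from the expansion
\begin{equation}
\det(A-\lambda I)=\sum_{\alpha\subseteq\set{n}}(-\lambda)^{n-\#\alpha}A[\alpha]. \label{expand}
\end{equation}
For a $P$-matrix this polynomial is positive on $(-\infty,0]$. Hence $l(A)>0$, the polynomial is nonnegative at every real $\lambda\leq l(A)$, and, for real $\mu$,
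\begin{equation}
\det(A-\mu I)\leq 0\quad\Longrightarrow\quad l(A)\leq\mu. \label{ivt}
\end{equation}

Stability was conjectured for GKK matrices by Carlson~\cite{C2}, who proved it for $n\leq4$. Engel and Schneider~\cite{ES} raised the same question for nonsingular $\tau$-matrices, and Hershkowitz~\cite{He} for GKK $\tau$-matrices. Varga~\cite{V} proposed that the eigenvalues of a $\tau$-matrix obey the stronger bound $|\arg(\lambda-l(A))|\leq\pi/2-\pi/n$. Holtz~\cite{H1} disproved all four statements with a family of Toeplitz Hessenberg matrices $A_{n,k,t}$, unstable when $n=2k+2$, $k>20$, and $t>0$ is small. Her thesis~\cite{H2} shortens the proof of the $\tau$-property and extends it to all $n$ and all $t\in(0,1)$. Both versions obtain the GKK property by nested inductions over index sets, and instability from the total nonnegativity of Hurwitz matrices together with the evaluation of a $4\times4$ minor of binomial coefficients. Holtz and Schneider~\cite[Problem~3a]{HS} later asked up to what order stability persists.

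In Section~2 we prove Holtz's theorem in the following sharp form.

\medskip\noindent{\bf Theorem.} {\em For every $n\geq5$, some real GKK $\tau$-matrix of order $n$ has an eigenvalue with negative real part.}

\medskip\noindent By Carlson's result the bound $5$ cannot be lowered, so the answer to the question of Holtz and Schneider is $4$, both for GKK matrices and for GKK $\tau$-matrices. The proof uses a different family, whose principal submatrices are either triangular or members of the same family. One row reduction then gives all their characteristic polynomials. We keep two ideas from~\cite{H1,H2}: monotonicity is detected by evaluating each characteristic polynomial at the least real zero of the previous one, and instability by passing to a degenerate limit.

Section~3 is not needed for the theorem. It recovers the conclusions of~\cite{H1} for the matrices $A_{n,k,t}$ themselves, again without the inductions over index sets or the Hurwitz matrix.

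\section{Counterexample}

Take $0<b<c$ and $d>0$, put $a:=c-b$, and let
$$ M_n:=\begin{pmatrix}
d&d&d&\cdots&d\\
a&c&0&\cdots&0\\
a&a&c&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
a&a&a&\cdots&c
\end{pmatrix}_{n\times n},\qquad M_1:=(d). $$
If $1\in\alpha$, then $M_n(\alpha)=M_{\#\alpha}$. If $1\notin\alpha$, then $M_n(\alpha)$ is lower triangular with $c$ on the diagonal.

The characteristic polynomial is
\begin{equation}
p_n(\lambda):=\det(M_n-\lambda I)=d\,(b-\lambda)^{n-1}-\lambda\,(c-\lambda)^{n-1}. \label{char}
\end{equation}
To see this, split the first row of $M_n-\lambda I$ as $d\,(1,\ldots,1)-\lambda\,(1,0,\ldots,0)$. The second summand contributes $-\lambda(c-\lambda)^{n-1}$. For the first, subtract $a\,(1,\ldots,1)$ from each of the other rows. The result is upper triangular with diagonal $d,b-\lambda,\ldots,b-\lambda$.

\medskip
{\em $M_n$ is GKK.} By Eq.~(\ref{char}) at $\lambda=0$,
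$$ M_n[\alpha]=\begin{cases} d\,b^{\#\alpha-1}&\mbox{if }1\in\alpha,\\ c^{\#\alpha}&\mbox{if }1\notin\alpha,\end{cases} $$
so $M_n$ is a $P$-matrix. For $j=1$ the ratio in~(\ref{ratio}) is $d\,(b/c)^{\#\gamma}$. For $j\neq1$ it is $c$ when $1\notin\gamma$ and $b$ when $1\in\gamma$. Since $b<c$, condition~(\ref{ratio}) holds.

\medskip
{\em $M_n$ is a $\tau$-matrix.} Let $l_r:=l(M_r)>0$. We have $l_1=d$. For $r\geq2$ we have $p_r(b)<0$, so $l_r\leq b<c$ by~(\ref{ivt}). Eq.~(\ref{char}) gives
$$ p_{r+1}(\lambda)=(b-\lambda)\,p_r(\lambda)-a\lambda\,(c-\lambda)^{r-1}. $$
Thus $p_{r+1}(l_r)<0$, and $l_{r+1}\leq l_r$, for all $r\geq1$. Now let $\emptyset\neq\beta\subseteq\alpha$. The pair $\bigl(l(M_n(\alpha)),\,l(M_n(\beta))\bigr)$ equals
$$ (l_{\#\alpha},\,l_{\#\beta})\ \mbox{ if }1\in\beta,\qquad (l_{\#\alpha},\,c)\ \mbox{ if }1\in\alpha\setminus\beta,\qquad (c,\,c)\ \mbox{ if }1\notin\alpha. $$
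In the middle case $\#\alpha\geq2$, so in every case the first entry is at most the second.

\medskip
{\em $M_n$ can be unstable.} Let $n\geq5$, and choose $b=t$, $c=1/t$, $d=t^{1-n}$ with $0<t<1$. Then
\begin{equation}
t^{n-1}p_n(-z)=(t+z)^{n-1}+z\,(1+tz)^{n-1}\ \longrightarrow\ z\,(z^{n-2}+1)\qquad\mbox{as }t\to0, \label{limit}
\end{equation}
uniformly on bounded sets. The limit vanishes at $z=e^{i\pi/(n-2)}$. By Rouch\'e's theorem, $M_n$ has an eigenvalue tending to $-e^{i\pi/(n-2)}$, a point of the open left half plane. This proves the theorem.

\paragraph{Remark 1.} A single counterexample needs no limit at all. The choice $b=1$, $c=161$, $d=15^4$ gives the GKK $\tau$-matrix
$$ M_5=\begin{pmatrix}
50625&50625&50625&50625&50625\\
160&161&0&0&0\\
160&160&161&0&0\\
160&160&160&161&0\\
160&160&160&160&161
\end{pmatrix}. $$
For $z=7+24i$ one has $161+z=3(1-2i)(1+z)$ and $z(1-2i)^4=(7+24i)(-7+24i)=-5^4$. Hence
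$$ p_5(-z)=15^4(1+z)^4+z(161+z)^4=(1+z)^4\,(15^4-3^4\,5^4)=0, $$
and $-7\pm24i$ are eigenvalues of $M_5$.

\paragraph{Remark 2.} For $n=4$, Eq.~(\ref{limit}) yields eigenvalues $\lambda\to\pm i$, while $0<l(M_4)\leq t$. So $|\arg(\lambda-l(M_4))|\to\pi/2$, and Varga's bound fails already in order four. This conflicts with the statement in~\cite{H1,HS} that the bound was established for $n=4$ in~\cite{M}. We have not examined~\cite{M}, and nothing here depends on it.

\section{The Toeplitz Hessenberg counterexample}

Fix $k\geq1$ and $t\in[0,1)$. Put $m_r:=1$ for $0\leq r\leq k+1$ and $m_r:=t^{r-k-1}$ for $r\geq k+2$. Holtz's matrix $T_n:=A_{n,k,t}$ is the Toeplitz matrix of order $n$ with ones on the subdiagonal, zeros below it, and leading principal minors $m_1,\ldots,m_n$. The $r$th entry of the first row occurs in $T_r$ only in the corner, with cofactor $\pm1$. The entries are therefore determined one after another, as polynomials in $t$. We show that
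\begin{quote}
{\em $T_n$ is a GKK $\tau$-matrix for all $n$, $k$ and $t\in(0,1)$, and $T_{2k+2}$ has an eigenvalue with negative real part if $k\geq18$ and $t$ is small enough.}
\end{quote}

Call a set of $k+2$ consecutive integers a {\em window}, and let $N(\alpha)$ count the windows contained in $\alpha$. The matrix $T_n(\alpha)$ is block triangular, with one diagonal block $T_r$ for each maximal run of $r$ consecutive integers in $\alpha$. Such a run contains $\max(r-k-1,0)$ windows, so
\begin{equation}
T_n[\alpha]=t^{N(\alpha)}\qquad(\mbox{with }0^0:=1). \label{window}
\end{equation}

\medskip
{\em $T_n$ is GKK for $t>0$.} By Eq.~(\ref{window}), $T_n$ is a $P$-matrix, and the ratio in~(\ref{ratio}) is $t$ raised to the number of windows in $\gamma\cup\{j\}$ that contain $j$. This number can only grow with $\gamma$.

\medskip
{\em $T_n$ is a $\tau$-matrix for $t>0$.} Here we follow~\cite[Section~1.3.3]{H2}, with a direct derivation of its recurrence. Let $\varphi_r(\lambda):=\det(T_r-\lambda I)$ and $\varphi_0:=1$. For $r\leq k+1$, Eqs.~(\ref{expand}) and~(\ref{window}) give $\varphi_r=(1-\lambda)^r$, so $l(T_1)=\cdots=l(T_{k+1})=1$. Sorting the terms of Eq.~(\ref{expand}) by the least index missing from $\alpha$ gives $\varphi_r=m_r-\lambda\sum_{s=0}^{r-1}m_s\varphi_{r-1-s}$. Subtract $t$ times this identity from the one for $r+1$ to get
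$$ \varphi_{r+1}=(t-\lambda)\,\varphi_r-(1-t)\,\lambda\,(\varphi_{r-1}+\cdots+\varphi_{r-k-1}),\qquad r\geq k+1. $$
Suppose $l(T_1)\geq\cdots\geq l(T_r)$. At $\lambda=l(T_r)>0$ we then have $\varphi_r=0$ and $\varphi_0,\ldots,\varphi_{r-1}\geq0$, so $\varphi_{r+1}\leq0$. By~(\ref{ivt}), $l(T_{r+1})\leq l(T_r)$. Thus $l(T_r)$ is nonincreasing in $r$. It follows that $l(T_n(\alpha))=l(T_r)$, where $r$ is the length of the longest run in $\alpha$, and this length can only grow with $\alpha$.

\medskip
{\em $T_{2k+2}$ is unstable for $k\geq18$ and small $t$.} By continuity it suffices to find an eigenvalue with negative real part at $t=0$. In that case $\varphi_{2k+2}(-z)$ is the sum of $z^{2k+2-\#\alpha}$ over the sets $\alpha\subseteq\set{2k+2}$ that contain no window. The sum over all $\alpha$ is $(1+z)^{2k+2}$. The sets containing the window that starts at $1$ contribute $(1+z)^k$. For $2\leq s\leq k+1$, the first window in $\alpha$ starts at $s$ exactly when $\alpha$ contains that window and omits $s-1$; these sets contribute $z(1+z)^{k-1}$. We arrive at the factorization found in~\cite{H1}:
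$$ \varphi_{2k+2}(-z)=(1+z)^{k-1}\psi(z),\qquad \psi(z):=(1+z)^{k+3}-(k+1)z-1. $$

It remains to show that one of the zeros $z_j$ of $\psi$ has positive real part. As in the proof of the Gauss--Lucas theorem, for real $y$ with $\psi(iy)\neq0$ we have
$$ \Re\frac{\psi'(iy)}{\psi(iy)}=-\sum_j\frac{\Re z_j}{|iy-z_j|^2}, $$
so it is enough to find a real $y$ with $\Re\bigl(\psi'(iy)\overline{\psi(iy)}\bigr)<0$. Take $y:=\tan\theta$, where $\theta:=5\pi/(2k+4)\leq\pi/8$. Then $(k+2)y>5\pi/2>7$, and $(1+iy)^{k+2}=iR$ with $R:=(\sec\theta)^{5\pi/(2\theta)}$. Since $\log\sec\theta$ is convex and vanishes at $0$, the number $R$ increases with $\theta$, whence
$$ 1<R\leq\sec^{20}(\pi/8)=(4-2\sqrt2)^{10}<5. $$
Now $\psi(iy)=-(1+Ry)+i\,(R-(k+1)y)$ and $\psi'(iy)=-(k+1)+i\,(k+3)R$. Therefore
\begin{eqnarray*}
\Re\bigl(\psi'(iy)\overline{\psi(iy)}\bigr)&=&(k+1)+(k+3)R^2-(k+1)(k+2)yR\\
&<&R\,\bigl[(k+1)+5(k+3)-7(k+1)\bigr]\;=\;R\,(9-k)\;<\;0,
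\end{eqnarray*}
as required.

\end{document}
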